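\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lq}{L^q(\R^n)}
\newcommand{\Lone}{L^1(\R^n)}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Fractional Decay by Level Sets]{A Level Set Proof of Fractional Decay for Nonlocal Zero Order Heat Equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chasseigne, Felmer, Rossi and Topp that solutions of
$\partial_t u(t,x)=\int_{\R^n}J(x,y)[u(t,y)-u(t,x)]\,dy$ decay in $\Lq$ like
$t^{-\frac{n}{2\sigma}(1-\frac1q)}$ when $J$ is bounded, symmetric and at least
$c_1|x-y|^{-(n+2\sigma)}$ for $|x-y|>c_2$. The mass of $|u|$ above any fixed height decays exponentially,
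and an integration over the heights gives the theorem. No Sobolev or Nash inequality is needed.
The argument covers all $n\geq1$ and $1<q<\infty$, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction.}

Let $J:\R^n\times\R^n\to[0,\infty)$ be bounded, measurable and symmetric. This note concerns the large time
behavior of the Cauchy problem
\begin{equation}\label{eq}
\partial_t u(t,x)=\int_{\R^n}J(x,y)[u(t,y)-u(t,x)]\,dy\quad\mbox{in }\R_+\times\R^n,\qquad u(0,\cdot)=u_0.
\end{equation}
The kernel is integrable in each variable,
\begin{equation}\tag{J1}\label{J1}
\int_{\R^n}J(x,y)\,dy<\infty\quad\mbox{for all }x\in\R^n,
\end{equation}
and has a heavy tail: for some $c_1,c_2>0$ and $\sigma\in(0,1)$,
\begin{equation}\tag{J2}\label{J2}
J(x,y)\geq c_1|x-y|^{-(n+2\sigma)}\quad\mbox{whenever }|x-y|>c_2.
\end{equation}

For convolution kernels, decay rates were obtained by Fourier analysis in~\cite{CCR}, and an energy method
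for more general kernels was developed in~\cite{IR}. Chasseigne, Felmer, Rossi and Topp~\cite{CFRT} showed
that under~\eqref{J1} and~\eqref{J2} the $L^q$ norm decays at least at the rate of the fractional heat
equation. They split $u$ into a mollified part and a remainder, bound a fractional seminorm of the first by
the energy, and then use the fractional Sobolev inequality, interpolation and a nonlinear differential
inequality.

Later treatments rest on inequalities of Nash type. Br\"andle and de Pablo~\cite{BP} treat heavy tailed
convolution kernels in every dimension, by combining a restricted Nash inequality with the
Stroock--Varopoulos inequality. Ca\~nizo and Molino~\cite{CM} give a short Fourier proof of such an
inequality for kernels that are positive near the diagonal, and deduce the rate of the classical heat
equation. For jump processes, Nash inequalities can also be proved by averaging over balls, see for
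instance~\cite[Section 3.2]{BKKL}. In all these energy methods one proves a functional inequality, transfers
it to the $L^q$ dissipation, and integrates a nonlinear differential inequality.

The proof given here has none of these three steps. It uses a count of volume in an annulus, one linear
differential inequality and the layer cake formula. The result reads as follows.

\begin{teo}\label{teo}
Let $n\geq1$ and let $J$ be a bounded, nonnegative, measurable, symmetric kernel satisfying~\eqref{J1}
and~\eqref{J2}. Let $q\in(1,\infty)$ and put
\begin{equation}\label{constants}
\beta=\frac{n(q-1)}{2\sigma},\qquad c=c_1\Big(c_2^n+\frac{2}{|B_1|}\Big)^{-1-\frac{2\sigma}{n}},
\end{equation}
where $|B_1|$ is the volume of the unit ball. Then every solution of~\eqref{eq} with $u_0\in\Lone\cap\Lq$
satisfies, for all $t>0$,
\begin{equation}\label{main}
\|u(t)\|_{\Lq}^q\leq q\,\Gamma(1+\beta)\,(ct)^{-\beta}\,\|u_0\|_{\Lone}^q+e^{-ct}\,\|u_0\|_{\Lq}^q .
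\end{equation}
In particular $u(t)\to0$ in $\Lq$ as $t\to\infty$ and, with $C^q=(q+1)\Gamma(1+\beta)c^{-\beta}$,
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\,t^{\frac{n}{2\sigma}(1-\frac1q)}\|u(t)\|_{\Lq}\leq C\|u_0\|_{\Lone},
\end{equation}
while for all $t>0$
\begin{equation}\label{alltimes}
\|u(t)\|_{\Lq}\leq C\max\{\|u_0\|_{\Lone},\|u_0\|_{\Lq}\}\,t^{-\frac{n}{2\sigma}(1-\frac1q)}.
\end{equation}
\end{teo}

Estimates~\eqref{limsup} and~\eqref{alltimes} are those of~\cite[Theorem 1.1]{CFRT}, where they are stated
for $n\geq2$, continuous $J$, bounded $u_0$ and $q>2\sigma$. Two conventions of that statement should be made
explicit. First, $c_1$ and $c_2$ are regarded as fixed, and $C$ depends on them as well as on $n,q,\sigma$.
Second, $q>1$ is understood, as it is in the proof given there. For $q\leq1$, conservation of mass prevents
the nonzero, nonnegative bounded solutions of a convolution equation from tending to zero in $L^q$.

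The range $1<q\leq2\sigma$ needs no separate argument, and~\cite[Corollary 1.2]{CFRT} is contained
in~\eqref{limsup} and the following statement.

\begin{cor}\label{cor}
Under the hypotheses of Theorem~\ref{teo}, if $u_0\in L^r(\R^n)$ for some $r\geq q$, then~\eqref{alltimes}
holds with $\|u_0\|_{L^r(\R^n)}$ in place of $\|u_0\|_{\Lq}$.
\end{cor}

The ingredients of the proof have well known antecedents. Lemma~\ref{escape} below is a variant, for kernels
controlled only away from the diagonal, of a lemma of Savin and Valdinoci~\cite[Lemma A.1]{SV}, which is also
the first step towards the fractional Sobolev inequality in~\cite[Section 6]{DPV}. The use of the truncation
$(u-\lambda)_+$, together with Chebyshev's bound for the measure of its support, is taken from Grigor'yan's
derivation of heat kernel bounds from Faber--Krahn inequalities~\cite{G}. In a similar spirit, Lov\'asz and
Simonovits~\cite{LS} study Markov chains by following the mass carried by sets of a given size. The point of
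this note is that, for a heavy tailed kernel, the $L^1$ norm of each truncation obeys a closed linear
inequality of its own. I have not found this observation in the literature.

\section{Basic Notions and Preliminaries.}

As is customary (see~\cite{AMRT}), a \emph{solution} of~\eqref{eq} is a function
$u\in C([0,\infty),\Lone)$ such that, for every $t\geq0$ and almost every $x$,
\begin{equation}\label{integral}
u(t,x)=u_0(x)+\int_0^t\int_{\R^n}J(x,y)[u(s,y)-u(s,x)]\,dy\,ds .
\end{equation}
The solutions considered in~\cite{CFRT} belong to this class. We estimate an arbitrary solution, and use no
existence theory or previously known bound.

We take $u$ jointly measurable. The inner integral in~\eqref{integral} is at most
$\|J\|_\infty\|u(s)\|_{\Lone}+|u(s,x)|\int J(x,y)\,dy$ in absolute value, so by~\eqref{J1} it is locally
integrable in $s$ for almost every $x$. Choosing the right-hand side of~\eqref{integral} as the
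representative of $u$, we may therefore assume that, for almost every $x$, the function $t\mapsto u(t,x)$ is
locally absolutely continuous and satisfies~\eqref{eq} for almost every $t$.

For $\lambda>0$ we define the level set and the mass above height $\lambda$ by
\[
A_\lambda(t)=\{x:|u(t,x)|>\lambda\},\qquad m_\lambda(t)=\int_{\R^n}(|u(t,x)|-\lambda)_+\,dx .
\]
Clearly
\begin{equation}\label{cheb}
m_\lambda(t)\leq\|u(t)\|_{\Lone}\qquad\mbox{and}\qquad|A_\lambda(t)|\leq\lambda^{-1}\|u(t)\|_{\Lone}.
\end{equation}
For $a\geq0$ and $q>1$ we have $a^q=q(q-1)\int_0^a\lambda^{q-2}(a-\lambda)\,d\lambda$. Tonelli's theorem then
gives the layer cake formula
\begin{equation}\label{cake}
\|u(t)\|_{\Lq}^q=q(q-1)\int_0^\infty\lambda^{q-2}\,m_\lambda(t)\,d\lambda .
\end{equation}

It is thus enough to estimate $m_\lambda$ for each fixed $\lambda$. Jumps within $A_\lambda(t)$ only
redistribute this mass, while jumps out of $A_\lambda(t)$ reduce it. By~\eqref{cheb} the level set has limited
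measure, so the tail of $J$ forces jumps out of it at a definite rate.

\section{Level Set Estimates.}

We first bound the rate of escape from a set in terms of its measure.

\begin{lema}\label{escape}
Let $V\geq1$ and let $A\subset\R^n$ be measurable with $|A|\leq V$. Then, with $c$ as in~\eqref{constants},
\[
\int_{\R^n\setminus A}J(x,y)\,dy\geq c\,V^{-2\sigma/n}\quad\mbox{for all }x\in\R^n .
\]
\end{lema}

\begin{proof}
Define $R$ by $R^n=(c_2^n+2/|B_1|)V$. Since $V\geq1$, the annulus $\{y:c_2<|y-x|<R\}$ has measure at least
$2V$, so the part of it outside $A$ has measure at least $V$. On that part $J(x,y)\geq c_1R^{-n-2\sigma}$
by~\eqref{J2}. Hence the integral is at least $c_1VR^{-n-2\sigma}=cV^{-2\sigma/n}$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
Let $u$ be a solution of~\eqref{eq} and let $M=\|u_0\|_{\Lone}$. Then $\|u(t)\|_{\Lone}\leq M$ for all
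$t\geq0$. If $M>0$, then for all $\lambda>0$ and $t\geq0$,
\begin{equation}\label{leveldecay}
m_\lambda(t)\leq m_\lambda(0)\exp\big(-ct\min\{1,\lambda/M\}^{2\sigma/n}\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $\lambda>0$ and write $w=(|u|-\lambda)_+$ and $A(t)=A_\lambda(t)$. Let $\kappa\geq0$ be any constant such
that
\begin{equation}\label{kappa}
\int_{\R^n\setminus A(t)}J(x,y)\,dy\geq\kappa\quad\mbox{for all }t\geq0,\ x\in\R^n .
\end{equation}
We claim that
\begin{equation}\label{claim}
m_\lambda(t)\leq e^{-\kappa t}\,m_\lambda(0).
\end{equation}

For almost every $x$, the function $t\mapsto w(t,x)$ is locally absolutely continuous, and
$\partial_tw=\mathbf{1}_{A(t)}(x)\sgn(u)\,\partial_tu$ for almost every $t$. We have $|u|\leq\lambda+w$
everywhere, with equality on $A(t)$. So for $x\in A(t)$ and any $y$,
\[
\sgn(u(t,x))\,[u(t,y)-u(t,x)]\leq|u(t,y)|-|u(t,x)|\leq w(t,y)-w(t,x).
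\]
Multiply by $J(x,y)$ and integrate in $y$, separately over $A(t)$ and over its complement, where
$w(t,y)=0$. By~\eqref{eq} and~\eqref{kappa} we obtain
\begin{equation}\label{pointwise}
\partial_tw(t,x)\leq F(t,x)-\kappa\,w(t,x),
\end{equation}
where
\[
F(t,x)=\mathbf{1}_{A(t)}(x)\int_{A(t)}J(x,y)[w(t,y)-w(t,x)]\,dy .
\]
Inequality~\eqref{pointwise} also holds for $x\notin A(t)$, since all its terms then vanish.

By~\eqref{cheb},
\[
\iint_{A(t)\times A(t)}J(x,y)\,|w(t,y)-w(t,x)|\,dy\,dx\leq\frac{2\|J\|_\infty}{\lambda}\,\|u(t)\|_{\Lone}^2 ,
\]
which is locally bounded in $t$. Thus $F\in L^1((0,T)\times\R^n)$ for every $T>0$. Exchanging $x$ and $y$ and
using the symmetry of $J$, we also get $\int F(t,x)\,dx=0$. Now~\eqref{pointwise} gives
\[
e^{\kappa t}w(t,x)\leq w(0,x)+\int_0^te^{\kappa s}F(s,x)\,ds,
\]
and integrating in $x$ proves~\eqref{claim}.

We use the claim twice. The choice $\kappa=0$ is always allowed and gives $m_\lambda(t)\leq M$. Letting
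$\lambda\downarrow0$, we find $\|u(t)\|_{\Lone}\leq M$ by monotone convergence. Hence
$|A(t)|\leq M/\lambda$ for all $t$, by~\eqref{cheb}. If $M>0$, Lemma~\ref{escape} with
$V=\max\{1,M/\lambda\}$ now shows that~\eqref{kappa} holds with
$\kappa=c\min\{1,\lambda/M\}^{2\sigma/n}$, and~\eqref{claim} becomes~\eqref{leveldecay}.
\end{proof}

\section{Proof of Theorem~\ref{teo}.}

\noindent{\bf Proof of Theorem~\ref{teo}.}
Let $M=\|u_0\|_{\Lone}$. If $M=0$, then $u=0$ by Proposition~\ref{key}, so assume $M>0$. Considering
$\lambda\leq M$ and $\lambda>M$ in~\eqref{leveldecay}, and using $m_\lambda(0)\leq M$ in the first case, we
get for all $\lambda>0$
\[
m_\lambda(t)\leq Me^{-ct(\lambda/M)^{2\sigma/n}}+e^{-ct}m_\lambda(0).
\]
Applying~\eqref{cake} at times $t$ and $0$ yields
\[
\|u(t)\|_{\Lq}^q\leq q(q-1)M\int_0^\infty\lambda^{q-2}e^{-ct(\lambda/M)^{2\sigma/n}}\,d\lambda
+e^{-ct}\|u_0\|_{\Lq}^q .
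\]
With $s=ct(\lambda/M)^{2\sigma/n}$ we have $\lambda^{q-1}=M^{q-1}(ct)^{-\beta}s^\beta$, so the first term
equals
\[
qM^q(ct)^{-\beta}\int_0^\infty\beta s^{\beta-1}e^{-s}\,ds=q\,\Gamma(1+\beta)\,(ct)^{-\beta}M^q .
\]
This proves~\eqref{main}. Since $\beta/q=\frac{n}{2\sigma}(1-\frac1q)$ and $t^\beta e^{-ct}\to0$,
estimate~\eqref{limsup} follows. Finally,
\[
\Gamma(1+\beta)\geq\int_{ct}^\infty s^\beta e^{-s}\,ds\geq(ct)^\beta e^{-ct},
\]
and using this to bound $e^{-ct}$ in~\eqref{main} gives~\eqref{alltimes}.
\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{cor}.}
Since $1<q\leq r$, H\"older's inequality gives
$\|u_0\|_{\Lq}\leq\max\{\|u_0\|_{\Lone},\|u_0\|_{L^r(\R^n)}\}$. Insert this into~\eqref{alltimes}.
\qed

\end{document}
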